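\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\MV}{MV}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The maximum number of lines on a surface of small height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Fermat surface, with its $3d^2$ lines, has more lines than any other non-ruled surface of large degree $d$ in $\PP^3$ whose equation has logarithmic height at most $10^{-5}d$. The singularities are arbitrary. The proof bounds the height of the flecnodal curve rather than its degree, and shows that all but a few lines are orbits of diagonal one-parameter groups. We also obtain the corresponding sharp bound for linear spaces of middle dimension on smooth hypersurfaces of any even dimension.
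\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For a polynomial $f$ with algebraic coefficients, let $h(f)$ be the absolute logarithmic Weil height of its vector of coefficients. If these are coprime integers, $h(f)$ is the logarithm of their largest absolute value. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $X\subset\PP^3$ be an irreducible non-ruled surface of degree $d\geq 10^7$, defined by a form $f$ over $\Qbar$ with $h(f)\leq 10^{-5}d$. Then $X$ contains at most $3d^2$ lines. Equality holds if and only if
\[
f=c_0x_0^d+c_1x_1^d+c_2x_2^d+c_3x_3^d .
\]
\end{theorem}

The largest number of lines on a surface of degree $d$ has been sought since Cayley and Salmon found the $27$ lines on a cubic. For smooth quartics it is $64$, as stated by Segre \cite{segre} and proved by Rams and Sch\"utt \cite{RS64}; see also \cite{DIS}. Veniani \cite{veniani} showed that rational double points do not raise this number, and Gonz\'alez-Alonso and Rams \cite{GAR} treated worse singularities.

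In higher degree the upper and lower bounds are far apart. The flecnodal divisor of Salmon and Clebsch gives at most $d(11d-24)$ lines on any non-ruled surface (see \cite{kollar}). For smooth surfaces, Segre and then Bauer and Rams \cite{BR} lowered the linear term, the latter reaching $11d^2-30d+18$; for quintics the bound $127$ is proved in \cite{RS5}. The Fermat surface has $3d^2$ lines. Smooth surfaces with more lines appear in the literature in degrees $4,6,8,12,20$ (see Caporaso--Harris--Mazur \cite{CHM} and Boissi\`ere--Sarti \cite{BS}) and in degrees $5$ and $10$ (Yu--Zhu \cite{YZ}). The basic question is whether the Fermat surface is optimal for all large $d$.

Theorem~\ref{thm:main} answers this question, with the exact maximum and the extremal surface, for all equations whose coefficients are bounded by a fixed exponential function of the degree. It assumes nothing about symmetries, about the monomials that occur, or about the singular locus. For instance, it applies to every irreducible non-ruled surface with coefficients $0,\pm1$ and $d\geq10^7$.

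We do not answer the question in full. Working over $\Qbar$ is harmless, because the number of lines is a constructible function on the space of forms, defined over $\QQ$. The bound on the height, however, is a real restriction, and we have not been able to remove it. What the theorem says about the general problem is that a surface of large degree with more than $3d^2$ lines must have exponentially large coefficients in \emph{every} system of coordinates.

The constant $3$ comes from the three pairs of opposite edges of the tetrahedron $x_0x_1x_2x_3=0$. A general line meets the tetrahedron in four points, whereas the lines on the Fermat surface meet it in two. The next theorem shows that small height forces this behavior on almost all lines.

\begin{theorem}\label{thm:nontoric}
Let $X=\{f=0\}\subset\PP^3$ be an irreducible non-ruled surface of degree $d\geq4$ over $\Qbar$. At most
\[
211\,d\,(h(f)+4\log d)
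\]
lines on $X$ meet the coordinate tetrahedron in exactly three or four points. The total number of lines on $X$ is at most $3d^2+212\,d\,(h(f)+4\log d)$.
\end{theorem}

The first bound is optimal up to a constant factor for heights between $\log d$ and $d$ (Example~\ref{ex:sharp}). To prove it, we observe that the flecnodal curve has degree of order $d^2$, but its height in the sense of the Mahler measure is only of order $d\,(h(f)+\log d)$. Each line meeting the tetrahedron in three or four points uses up a fixed amount of this height. These are elementary cases of two known principles: the arithmetic B\'ezout inequality (see \cite{MS}) and the Bogomolov property for subvarieties of tori \cite{zhang,BZ}. To our knowledge they have not been applied to this problem before.

The method is not confined to surfaces. A smooth hypersurface of degree $d\geq3$ in $\PP^{2m+1}$ contains finitely many $m$-planes (Starr \cite[Appendix]{BHB}). Degtyarev, Itenberg and Ottem \cite{DIO} proved that the Fermat cubic fourfold has the most planes among smooth cubic fourfolds. For fourfolds of degree $d\geq5$, Patel, Riedl, Smith and Tseng \cite{PRST} gave the bound $35d^4-150d^3+120d^2$, against $15d^3$ planes on the Fermat fourfold. Write $(2m+1)!!=1\cdot3\cdots(2m+1)$.

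\begin{theorem}\label{thm:higher}
For every $m\geq2$ there is $\varepsilon_m>0$ with the following property. A smooth hypersurface $\{f=0\}\subset\PP^{2m+1}$ of degree $d\geq3$ over $\Qbar$ with $h(f)+\log d\leq\varepsilon_md$ contains at most $(2m+1)!!\,d^{m+1}$ linear spaces of dimension $m$. Equality holds if and only if $f=\sum c_ix_i^d$.
\end{theorem}

Section~\ref{sec:setup} introduces heights and the notion of a toric line. Non-toric lines are counted in Section~\ref{sec:nontoric} and toric lines in Section~\ref{sec:toric}. Section~\ref{sec:diagonal} deals with equations close to a diagonal one. Theorems~\ref{thm:main} and~\ref{thm:nontoric} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:higher} in Section~\ref{sec:higher}. Section~\ref{sec:examples} contains examples, among them a two-dimensional family of smooth surfaces with at least $3d^2-8d+8$ lines.

\section{Setup}\label{sec:setup}

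Until the end of Section~\ref{sec:proof}, $X=\{f=0\}\subset\PP^3$ is an irreducible non-ruled surface of degree $d\geq4$ over $\Qbar\subset\CC$. In particular $X$ is not a cone, and the number $N$ of its lines is finite. We fix a number field $K$ over which $f$ and all the lines are defined.

For a place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value, and put $n_v=[K_v:\QQ_v]/[K:\QQ]$. The archimedean weights add up to $1$. For a nonzero polynomial $g$ over $K$, let $|g|_v$ be the largest absolute value of a coefficient. If $v$ is archimedean, let $\|g\|_v$ be the maximum, and $M_v(g)$ the geometric mean, of the absolute value of $g$ on the torus where all variables have modulus $1$. If $v$ is finite, put $\|g\|_v=M_v(g)=|g|_v$. We use three heights:
\[
h(g)=\sum_v n_v\log|g|_v,\quad
\tilde h(g)=\sum_v n_v\log\|g\|_v,\quad
\hat h(g)=\sum_v n_v\log M_v(g).
\]
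By Gauss's lemma, $\hat h(gg')=\hat h(g)+\hat h(g')$. By Jensen's formula, $M_v(g)$ is at least the absolute value of the lexicographically leading coefficient. The product formula then gives the first of the inequalities
\begin{equation}\label{eq:heights}
0\leq\hat h(g)\leq\tilde h(g)\leq h(g)+\log\#\{\text{monomials of }g\},
\end{equation}
and the others are clear.

Suppose that $g$ and $g'$ have degrees $a$ and $b$ in one variable, or are forms of these degrees in a pair of variables. Their resultant satisfies
\begin{equation}\label{eq:res}
\|\Res(g,g')\|_v\leq\|g\|_v^{\,b}\,\|g'\|_v^{\,a}.
\end{equation}
At archimedean places this is Hadamard's inequality for the Sylvester matrix, whose rows are bounded by Parseval's identity. At finite places it is the ultrametric inequality.

Smyth \cite{smyth} computed the constant
\[
\theta:=\hat h(x_0+x_1+x_2)=\frac{3\sqrt3}{4\pi}L(\chi_{-3},2)=0.32306\ldots
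\]

\begin{lemma}\label{lem:linear}
A linear form $\lambda$ with at least three nonzero coefficients has $\hat h(\lambda)\geq\theta$.
\end{lemma}

\begin{proof}
By Jensen's formula, setting a variable equal to zero does not increase $M_v$. So we may assume that $\lambda=ax_0+bx_1+cx_2$ with $abc\neq0$. The function
\[
\rho(u_0,u_1,u_2)=\log M_\infty(e^{u_0}x_0+e^{u_1}x_1+e^{u_2}x_2)
\]
is the average over tori of a plurisubharmonic function, hence is convex (it is Ronkin's function). It is symmetric, and $\rho(t,t,t)=\theta+t$. Therefore $\rho(u)\geq\theta+(u_0+u_1+u_2)/3$. This means that
\[
\log M_v(\lambda)\geq\theta+\tfrac13\log|abc|_v
\]
at archimedean places. At finite places the same holds without $\theta$. Sum over $v$ and use the product formula.
\end{proof}

The \emph{faces} of the coordinate tetrahedron are the planes $x_i=0$, its \emph{vertices} are the coordinate points $p_0,\dots,p_3$, and its \emph{edges} are the lines $p_ip_j$.

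\begin{definition}
Let $l$ be a line. Among the indices $i$ with $x_i|_l\neq0$, declare $i$ and $j$ equivalent if $x_i|_l$ and $x_j|_l$ are proportional. The classes are the \emph{blocks} of $l$; there are at least two. A line contained in no face is \emph{toric} if it has two blocks, and \emph{non-toric} otherwise.
\end{definition}

The blocks of a line contained in no face correspond to its points on the tetrahedron. A toric line with a block $\{i\}$ passes through $p_i$. The blocks of any other toric line form one of the three \emph{matchings}
\[
01|23,\qquad 02|13,\qquad 03|12,
\]
which we call its \emph{type}. For a matching $\pi$, let $G_\pi$ be the group of diagonal matrices whose entries agree on each pair of $\pi$. A line of type $\pi$ is the closure of a $G_\pi$-orbit, and it meets the two opposite edges given by $\pi$.

The faces contain at most $4d$ lines of $X$. We denote by $N'$ the number of non-toric lines on $X$.

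\section{Non-toric lines}\label{sec:nontoric}

We need the theorem of Monge, Salmon and Cayley: an irreducible complex surface in $\PP^3$ is ruled if through its general point there is a line having intersection multiplicity at least $4$ with the surface at that point. See \cite{kollar} for a proof. The polynomial $F$ below is a multiple of Salmon's flecnode polynomial, chosen so that its size is easy to estimate.

\begin{lemma}\label{lem:flec}
There is a form $F$ over $K$ of degree $17d-24$, not divisible by $f$, which vanishes on every line of $X$ outside the face $x_0=0$ and satisfies
\[
\tilde h(F)\leq17\,\tilde h(f)+32\log d .
\]
\end{lemma}

\begin{proof}
Put $f_i=\partial f/\partial x_i$ and $w=(0,\,sf_3,\,tf_3,\,-sf_1-tf_2)$, and expand
\[
f(x+\epsilon w)=f(x)+\epsilon^2q_2+\epsilon^3q_3+\cdots.
\]
Here $q_2$ and $q_3$ have degrees $2$ and $3$ in $(s,t)$, and degrees $3d-4$ and $4d-6$ in $x$. Let $F$ be their resultant with respect to $(s,t)$. Its degree is $3(3d-4)+2(4d-6)=17d-24$.

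Let $x$ be a point with $x_0\neq0$ on a line $l\subset X$. If $f_3(x)\neq0$, the point $l\cap\{x_0=0\}$ equals $w$ for some $(s,t)\neq(0,0)$. If $f_3(x)=0$, then $w=0$ for some $(s,t)\neq(0,0)$. In both cases $q_2$ and $q_3$ have a common zero, so $F(x)=0$.

As $X$ is not a cone, $f_3$ is nonzero, and hence does not vanish on $X$. At a point of $X$ with $x_0f_3\neq0$ and $F=0$ there is a line with intersection multiplicity at least $4$. Since $X$ is not ruled, $f$ does not divide $F$.

At a finite place, $\|F\|_v\leq\|f\|_v^{17}$. At an archimedean place, a partial derivative multiplies the norm of a polynomial of degree at most $d$ by at most $d$ (Bernstein's inequality). So $|w_1|+|w_2|+|w_3|\leq4d\|f\|_v$ on the unit torus, and
\[
\|q_j\|_v\leq\frac{(4d^2)^j}{j!}\,\|f\|_v^{\,j+1}.
\]
By \eqref{eq:res}, $\|F\|_v\leq8^3\,11^2\,d^{24}\|f\|_v^{17}$. Finally, $8^3\,11^2<4^8\leq d^8$.
\end{proof}

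\begin{proposition}\label{prop:nontoric}
$N'\leq211\,d\,(h(f)+4\log d)$.
\end{proposition}

\begin{proof}
Let $R_i$ be the resultant of $f$ and $F$ with respect to $x_i$, formed with their actual degrees $a$ and $b$ in $x_i$. We have $1\leq a\leq d$ and $b\leq17d$. Since $f$ is irreducible and does not divide $F$, the form $R_i$ is nonzero. The form $f$ has at most $d^3$ monomials. Hence \eqref{eq:heights}, \eqref{eq:res} and Lemma~\ref{lem:flec} give
\begin{equation}\label{eq:Ri}
\hat h(R_i)\leq17d\,\tilde h(f)+d\,\tilde h(F)\leq34\,d\,(h(f)+4\log d).
\end{equation}

Let $S_3$ be the set of non-toric lines of $X$ for which $0,1,2$ lie in different blocks. Such a line avoids $p_3$ and lies in a unique plane $\lambda(x_0,x_1,x_2)=0$. All three coefficients of $\lambda$ are nonzero.

Suppose that this plane contains $r$ lines of $S_3$. Over the fraction field of $K[x_0,x_1,x_2]/(\lambda)$, they give $r$ distinct common roots of $f$ and $F$, seen as polynomials in $x_3$. Moreover $r\leq a$, because $\lambda$ does not divide $f$. The vectors of powers of these roots are linearly independent and lie in the kernel of the Sylvester matrix modulo $\lambda$. Thus $\lambda^r$ divides $R_3$.

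Since $\hat h$ is additive and nonnegative, Lemma~\ref{lem:linear} yields $\theta\,|S_3|\leq\hat h(R_3)$. The same holds for the analogous sets $S_0,S_1,S_2$. Each non-toric line belongs to at least two of the four sets. By \eqref{eq:Ri},
\[
2\theta N'\leq136\,d\,(h(f)+4\log d),
\]
and $68/\theta<211$.
\end{proof}

\section{Toric lines}\label{sec:toric}

No heights occur in this section or the next. Let $\mu_i=d-\deg_{x_i}f$ be the multiplicity of $X$ at $p_i$. Let $e_{ij}$ be its multiplicity along $p_ip_j$, so that $d-e_{ij}$ is the degree of $f$ in the pair $(x_i,x_j)$. Put
\[
s=\sum_i\mu_i,\qquad e=\sum_{i<j}e_{ij}.
\]
A monomial of $f$ of top degree in $x_0$ shows that $e_{01}+e_{02}+e_{03}\leq2\mu_0$. We also have $d-e_{ij}\leq(d-\mu_i)+(d-\mu_j)$. Summing these inequalities over all indices gives
\begin{equation}\label{eq:es}
3s-6d\leq e\leq s.
\end{equation}

For a matching $\pi$, let $Z_\pi$ be the set of all lines on $X$ which meet both edges given by $\pi$. To fix the notation, take $\pi=01|23$ and write
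\[
f=g_0+g_1+\dots+g_d,
\]
where $g_j$ has degree $j$ in $(x_0,x_1)$ and degree $d-j$ in $(x_2,x_3)$. Then $Z_\pi$ is the set of common zeros of the $g_j$ on the product $\PP^1\times\PP^1$ of the two edges. The first and last nonzero terms are $g_p$ and $g_q$, where $p=e_{23}$ and $q=d-e_{01}$.

\begin{lemma}\label{lem:dsquare}
\begin{enumerate}
\item[(a)] A nonzero form of bidegree $(\alpha,\beta)$ vanishes at no more than $(\alpha+\beta)d$ points of $Z_\pi$.
\item[(b)] We have $|Z_\pi|\leq d^2$. If equality holds, then $f=g_0+g_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The multiples of the $g_j$ of bidegree $(q,d-p)$ span a linear system whose base locus is the finite set $Z_\pi$. A general member has no factor in common with a given form of bidegree $(\alpha,\beta)$. That form therefore vanishes at no more than $\alpha(d-p)+\beta q$ points of $Z_\pi$, which proves (a).

Applied to $g_q$, this gives $|Z_\pi|\leq q(2d-p-q)\leq d^2$. Equality forces $q=d$ and $p=0$. In that case $Z_\pi$ is the full $d\times d$ grid $g_0=g_d=0$, and a form of bidegree $(j,d-j)$ with $0<j<d$ vanishing on it is zero.
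\end{proof}

\begin{proposition}\label{prop:toric}
At most $sd$ toric lines of $X$ pass through the vertices. The number of all toric lines on $X$ is at most $3d^2-sd/4$.
\end{proposition}

\begin{proof}
Write $f=\sum_{j\geq\mu_0}x_0^{d-j}\phi_j(x_1,x_2,x_3)$. The lines through $p_0$ are the common zeros of the $\phi_j$ in $\PP^2$. Each $\phi_j$ has multiplicities at least $e_{01},e_{02},e_{03}$ at the three coordinate points, which do not correspond to toric lines. Intersect $\phi_{\mu_0}$ with a general form of degree $d$ in the ideal of the $\phi_j$. By B\'ezout's theorem, at most $\mu_0d-e_{01}^2-e_{02}^2-e_{03}^2$ toric lines pass through $p_0$. The four vertices together account for at most
\begin{equation}\label{eq:vertices}
sd-2\sum_{i<j}e_{ij}^2\leq sd-\tfrac13e^2
\end{equation}
toric lines.

The lines of type $01|23$ are the common zeros of the polynomials $g_j(1,a,1,b)$ with $ab\neq0$. Divide each nonzero one by the largest possible monomial. The quotients have degree at most $d-\max(\mu_0,\mu_1)$ in $a$ and at most $d-\max(\mu_2,\mu_3)$ in $b$. In $g_q$ the exponent of $x_1$ lies between $\mu_0-e_{01}$ and $d-\mu_1$. So the quotient of $g_q$ has degree at most $d+e_{01}-\mu_0-\mu_1$ in $a$ and at most $e_{01}$ in $b$. It is coprime to a general linear combination of all the quotients. Hence the number $T$ of lines of type $01|23$ satisfies
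\[
T\leq(d+e_{01}-\mu_0-\mu_1)\Big(d-\frac{\mu_2+\mu_3}2\Big)+e_{01}\Big(d-\frac{\mu_0+\mu_1}2\Big).
\]
Put $\sigma=s/(2d)$ and $\tau=e/d$. Average this inequality with the one obtained by exchanging the two edges, and use $(\mu_0+\mu_1)(\mu_2+\mu_3)\leq s^2/4$. The result is
\[
\frac T{d^2}\leq1-\frac32\sigma+\frac12\sigma^2+\frac{e_{01}+e_{23}}d\Big(1-\frac\sigma2\Big).
\]
Adding the three types and \eqref{eq:vertices}, we find at most $d^2(3-\sigma/2+\Phi)$ toric lines, where
\[
\Phi=-2\sigma+\tfrac32\sigma^2+\tau\big(1-\tfrac12\sigma\big)-\tfrac13\tau^2.
\]
By \eqref{eq:es}, $\tau/2\leq\sigma\leq1+\tau/6$. The function $\Phi$ is convex in $\sigma$, and its values at these two endpoints are
\[
-\tfrac5{24}\tau^2\qquad\text{and}\qquad-\tfrac12+\tfrac23\tau-\tfrac38\tau^2 .
\]
Neither is positive for any real $\tau$. Thus $\Phi\leq0$.
\end{proof}

We also need to know what happens when $|Z_\pi|$ is close to $d^2$. The tool is the `footprint' method of counting standard monomials \cite{GH}. We state it for any number of factors, with a view to Section~\ref{sec:higher}.

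\begin{lemma}\label{lem:footprint}
Let $Z\subset(\PP^1)^r$ be the set of common zeros of some forms of degree at most $d$ in each factor. Suppose that $Z$ is finite, and choose affine coordinates $a_1,\dots,a_r$ on the factors so that $Z\subset\CC^r$. There is a set $\mathcal M$ of $|Z|$ monomials, each of degree less than $r^2d$, with the following property. If a nonzero form of multidegree $(j_1,\dots,j_r)$ vanishes on $Z$, then $a_1^{j_1}\cdots a_r^{j_r}$ divides no element of $\mathcal M$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ consist of the monomials which are not leading monomials, for the graded lexicographic order, of polynomials vanishing on $Z$. It is a basis of the functions on $Z$. The leading monomial of a form of multidegree $(j_1,\dots,j_r)$ divides $a_1^{j_1}\cdots a_r^{j_r}$, so only the bound on the degree needs proof.

The set $Z$ is the base locus of a subsystem of $|\mathcal O(d,\dots,d)|$. Hence $r$ general members cut out a finite complete intersection $W\supset Z$. Put $t=rd-1$. The bundles $\mathcal O(t-id,\dots,t-id)$ with $1\leq i\leq r$ have no higher cohomology, so the Koszul complex gives $H^1(\mathcal I_W(t,\dots,t))=0$. Every function on $Z$ is therefore the restriction of a polynomial of degree at most $rt<r^2d$. It follows that no monomial of higher degree lies in $\mathcal M$.
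\end{proof}

\begin{corollary}\label{cor:stability}
If $g_j\neq0$, then $|Z_{01|23}|\leq d^2-j(d-j)+3d\,(e_{01}+e_{23})$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:footprint} with $r=2$, and let $a_1^xa_2^y\in\mathcal M$, so that $x,y<4d$. If $x\geq d$, then $y<e_{01}$, because $g_q\neq0$. Likewise, if $y\geq d$, then $x<e_{23}$. This leaves at most $3d(e_{01}+e_{23})$ monomials outside the square $0\leq x,y<d$. Inside the square, the $j(d-j)$ multiples of $a_1^ja_2^{d-j}$ are missing.
\end{proof}

\section{Nearly diagonal surfaces}\label{sec:diagonal}

Here we consider equations of the form
\begin{equation}\label{eq:near}
f=\sum_ix_i^{d-k}P_i,\qquad\deg P_i=k,\quad P_i\neq0 .
\end{equation}
We use a classical fact, known as Jordan's lemma.

\begin{lemma}\label{lem:jordan}
Let $y_1,\dots,y_r$ be pairwise non-proportional binary linear forms, and let $Q_1,\dots,Q_r$ be binary forms of degree $k$. If $r(k+1)\leq d+1$ and $\sum y_i^{d-k}Q_i=0$, then all $Q_i$ vanish.
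\end{lemma}

\begin{proof}
Under the apolarity pairing in degree $d$, the annihilator of the multiples of $y_i^{d-k}$ consists of the dual forms vanishing to order $k+1$ at the point $y_i$. The intersection of these $r$ annihilators has codimension $r(k+1)$. So the sum of the $r$ spaces of multiples is direct.
\end{proof}

\begin{proposition}\label{prop:diagonal}
If $f$ has the form \eqref{eq:near} with $6k<d$, then $N\leq3d^2$. Equality holds if and only if $f=\sum c_ix_i^d$.
\end{proposition}

\begin{proof}
Restrict \eqref{eq:near} to a line $l\subset X$ and group the terms by blocks. Since $4(k+1)\leq d+1$, Lemma~\ref{lem:jordan} gives
\begin{equation}\label{eq:blocks}
\sum_{i\in J}x_i^{d-k}P_i=0\quad\text{on $l$, for every block $J$ of $l$.}
\end{equation}
In particular, $P_i$ vanishes on $l$ if $\{i\}$ is a block. Let $Y=\{P_0P_1P_2P_3=0\}$. A line of $X$ not lying on $Y$ has no block of size one, so it is toric of one of the three types. At most $4kd$ lines of $X$ lie on $Y$.

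\emph{Case 1: for some matching $\pi$ and some pair $\{i,j\}$ of $\pi$, the ratio $P_i/P_j$ is not $G_\pi$-invariant.}
Decompose $P_i=\sum_uP_{i,u}$ and $P_j=\sum_uP_{j,u}$ into parts of bidegree $(u,k-u)$ with respect to $\pi$. One of the minors
\begin{equation}\label{eq:minor}
P_{i,u}P_{j,u'}-P_{i,u'}P_{j,u}
\end{equation}
is nonzero, since otherwise $P_i/P_j$ would equal an invariant ratio $P_{i,u}/P_{j,u}$. This minor is bihomogeneous of total degree $2k$. On a line of type $\pi$ the forms $P_i$ and $P_j$ are proportional by \eqref{eq:blocks}, so the minor vanishes at the corresponding point of $Z_\pi$. By Lemma~\ref{lem:dsquare}, there are at most $2kd$ lines of type $\pi$ and at most $d^2$ of each other type. Hence $N\leq2d^2+6kd<3d^2$.

\emph{Case 2: all six ratios are invariant under the corresponding groups.}
Let $Q$ be an irreducible component of $Y$, and let $o_i$ be the order of $P_i$ along $Q$. The $o_i$ are not all equal, because $f$ is irreducible. So at least two matchings contain a pair $\{i,j\}$ with $o_i\neq o_j$. For such a matching $\pi$, the surface $Q$ is a component of the divisor of a $G_\pi$-invariant function. It is thus invariant under the connected group $G_\pi$.

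Up to renumbering, $Q$ is invariant under $G_{02|13}$ and $G_{03|12}$. Then it is either a face or the closure of an orbit of their product, that is, a quadric
\[
x_0x_1=c\,x_2x_3,\qquad c\neq0 .
\]
Each ruling of this quadric contains two opposite edges, so every line on it meets two opposite edges.

Suppose that some line $l\subset X$ lies in no $Z_\pi$. Then $l$ lies on $Y$ but on none of these quadrics, so it lies in a face, say $x_3=0$. It contains no vertex: if it contained $p_0$, for example, it would meet both $p_0p_3$ and $p_1p_2$. Its blocks are therefore $\{0\},\{1\},\{2\}$, and $P_0,P_1,P_2$ vanish on it. The only component of $Y$ which can contain $l$ is $x_3=0$. So $x_3$ divides $P_0,P_1,P_2$, and hence $f$, which is absurd.

Thus $N\leq\sum_\pi|Z_\pi|\leq3d^2$. If equality holds, Lemma~\ref{lem:dsquare}(b) applies to all three matchings and shows that every monomial of $f$ is a pure power. Conversely, a diagonal surface which is not a cone contains $d^2$ lines of each type.
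\end{proof}

\section{Proof of main theorem}\label{sec:proof}

Put $N''=N'+4d$. This bounds the number of lines which are non-toric or lie in a face. By Propositions~\ref{prop:nontoric} and~\ref{prop:toric},
\begin{equation}\label{eq:total}
N''\leq212\,d\,(h(f)+4\log d),\qquad N\leq3d^2-\tfrac14sd+N''.
\end{equation}
Together with Proposition~\ref{prop:nontoric}, this proves Theorem~\ref{thm:nontoric}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses imply
\begin{equation}\label{eq:hyp}
50000\,(h(f)+4\log d)\leq d,
\end{equation}
and only this inequality will be used. Suppose that $N\geq3d^2$. Then $sd\leq4N''$ by \eqref{eq:total}.

For each matching $\pi$, let $k_\pi$ be the largest value of $\min(j,d-j)$ over the nonzero parts $g_j$ of $f$ with respect to $\pi$. Corollary~\ref{cor:stability} and the first statement of Proposition~\ref{prop:toric} give
\[
3d^2\leq\sum_\pi|Z_\pi|+sd+N''\leq3d^2-\frac d2\sum_\pi k_\pi+3de+sd+N''.
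\]
Since $e\leq s$, we get $\sum_\pi k_\pi\leq34N''/d$. Put $k=\lfloor34N''/d\rfloor$. By \eqref{eq:total} and \eqref{eq:hyp},
\[
6k\leq43248\,(h(f)+4\log d)<d.
\]

Consider a monomial of $f$, and number the variables so that its exponents satisfy $i_0\geq i_1\geq i_2\geq i_3$. Then $i_2+i_3\leq k_{01|23}$ and $i_1+i_3\leq k_{02|13}$, so $i_0\geq d-k$. Hence every monomial of $f$ is divisible by exactly one of the $x_i^{d-k}$. Each $i$ occurs, because $\mu_i\leq s\leq k$. Thus $f$ has the form \eqref{eq:near}. By Proposition~\ref{prop:diagonal}, $N=3d^2$ and $f$ is diagonal. The converse is the case $k=0$ of that proposition.
\end{proof}

\section{Linear spaces on hypersurfaces}\label{sec:higher}

In this section $X=\{f=0\}\subset\PP^{2m+1}$ is smooth of degree $d\geq3$, with $m\geq2$, and `plane' means linear space of dimension $m$. We put $\eta=h(f)+\log d$ and $\kappa=(m+1)^2$. Implied constants depend only on $m$.

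Blocks, matchings, types and the groups $G_\pi$ are defined as before. There are $(2m+1)!!$ matchings, and a plane has at least $m+1$ blocks. A plane contained in no coordinate hyperplane is \emph{toric} if it has exactly $m+1$ blocks, and \emph{non-toric} otherwise.

Every plane is a graph over some set of $m+1$ coordinates. Fix one of the $O(1)$ such sets, and call a plane on $X$ \emph{admissible} if it is a graph over that set. Put one of the chosen coordinates equal to $1$. Denote the other chosen ones by $u=(u_1,\dots,u_m)$, and the remaining ones by $y=(y_0,\dots,y_m)$. For fixed $u$, a graph is determined by its point $y$ over $u$ and by its $(m+1)\times m$ matrix of slopes $A$. These are $\kappa$ unknowns. Expand
\[
f(1,u+t,y+At)=\sum_\beta E_\beta(u;y,A)\,t^\beta,\qquad t=(t_1,\dots,t_m).
\]
The contact equations $E_\beta=0$ with $|\beta|<\kappa$ replace the flecnode polynomial. They have degree at most $d$ in $y$ and less than $\kappa$ in $A$.

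\begin{lemma}\label{lem:contact}
The hypersurface $X$ contains finitely many planes. For $u$ outside a proper closed subset, every admissible plane gives a solution $(y,A)$ of the contact equations at which their Jacobian has rank $\kappa$. A hyperplane contains $O(d^m)$ planes of $X$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be admissible. As $X$ is smooth, the $m+1$ forms $\partial f/\partial y_i$ have no common zero on $\Lambda$. They are thus a regular sequence of degree $d-1\geq2$ on $\Lambda$, and have no linear syzygy. So the first-order variation of $f|_\Lambda$ maps the tangent space of the Grassmannian injectively onto a space $V$ of polynomials in $u$, of dimension $\kappa$. This gives finiteness.

Restrict $V$ to a Zariski dense analytic arc. Its Wronskian is not identically zero, so at some point no nonzero element of $V$ vanishes to order $\kappa$. This condition on the point is Zariski open, and it says that the Jacobian has rank $\kappa$.

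A hyperplane containing an admissible plane involves some $y_i$ in its equation. For fixed general $u$, it therefore confines $y$ to an affine space of dimension $m$. The admissible planes in it are isolated solutions of equations of bidegree $(d,\kappa)$ on $\PP^m\times\PP^{m(m+1)}$. By B\'ezout's theorem there are $O(d^m)$ of them.
\end{proof}

We use the arithmetic Bern\v{s}tein--Ku\v{s}nirenko inequality of Mart\'inez and Sombra \cite[Theorem 1.1 and the inequality following it]{MS}, for the canonical metric. Let $g_1,\dots,g_n$ be nonzero polynomials over $\Qbar$ in $n$ variables, with Newton polytopes contained in a lattice polytope $\Delta$. Let $y$ be a subset of the variables and $\Sigma$ its standard simplex. Then
\begin{equation}\label{eq:MS}
\sum h(1:y)\leq\MV(\Sigma,\Delta,\dots,\Delta)\sum_{i=1}^n\ell(g_i).
\end{equation}
The sum on the left runs over the isolated common zeros with nonzero coordinates, $h(1:y)$ is the Weil height, and $\MV$ is the mixed volume, normalized as in Bern\v{s}tein's theorem. The length $\ell$ is defined like $h$, with the sum of the absolute values of the coefficients at the archimedean places.

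\begin{proposition}\label{prop:nontoric-m}
$X$ contains $O(d^m\eta)$ non-toric planes.
\end{proposition}

\begin{proof}
It suffices to count the admissible ones; call their set $S$. Enlarge $K$ so that they are defined over it. Let $u$ be a tuple of roots of unity outside the closed set of Lemma~\ref{lem:contact}. Assume also that the points $y_\Lambda(u)$, for $\Lambda\in S$, have nonzero coordinates.

Tuples of roots of unity are Zariski dense. So there are $\kappa$ linear combinations $g_i$ of the contact equations, with roots of unity as coefficients, for which every $\Lambda\in S$ is a nondegenerate solution. Shift the entries of $A$ by a suitable root of unity, so that no coordinate of these solutions vanishes. We have taken $O(1)$ derivatives of $f$, and shifted only variables occurring with degree $O(1)$. Hence $\ell(g_i)\leq h(f)+O(\log d)$.

For $\Delta$ take the polytope of the polynomials of bidegree $(d,\kappa)$ in $(y,A)$. The mixed volume in \eqref{eq:MS} is the intersection number $H(dH+\kappa H')^{\kappa-1}$ of the hyperplane classes on $\PP^{m+1}\times\PP^{m(m+1)}$, which is $O(d^m)$. Therefore
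\begin{equation}\label{eq:sumheights}
\sum_{\Lambda\in S}h(1:y_\Lambda(u))=O(d^m\eta),
\end{equation}
uniformly in $u$.

On each $\Lambda\in S$, some coordinate $y_i$ equals an affine function $\lambda(u)$ with at least two nonzero coefficients. For a prime $p$, average $h(1:\lambda(u))$ over all tuples $u$ of $p$-th roots of unity. This set is Galois stable, so the average equals
\[
\sum_vn_v\,p^{-m}\sum_u\log\max(1,|\lambda(u)|_v).
\]
Let $p\to\infty$. At an archimedean place, the inner average tends to $\log M_v(y_i-\lambda)$ by Jensen's formula. At a finite place with $|\lambda|_v\leq1$ it is zero. At each of the finitely many other places, for large $p$ we have $|\lambda(u)|_v=|\lambda|_v$ for all but at most $p^{m-1}$ tuples. So the average tends to $\hat h(y_i-\lambda)$, which is at least $\theta$ by Lemma~\ref{lem:linear}.

The proportion of tuples excluded from \eqref{eq:sumheights} tends to zero, and the heights involved are bounded independently of $p$. Averaging \eqref{eq:sumheights} thus gives $\theta\,|S|=O(d^m\eta)$.
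\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
A toric plane with a block $\{i\}$ contains the vertex $p_i$, and so lies in the tangent hyperplane at $p_i$. By Lemma~\ref{lem:contact} and Proposition~\ref{prop:nontoric-m}, all but $O(d^m\eta)$ planes of $X$ are of type $\pi$ for some matching $\pi$.

Decompose $f=\sum g_{\mathbf j}$ according to the degrees $\mathbf j=(j_0,\dots,j_m)$ in the pairs of $\pi$. The planes of type $\pi$ belong to the finite set $Z_\pi\subset(\PP^1)^{m+1}$ of common zeros of the $g_{\mathbf j}$. Since $X$ is not singular along any edge, for each $i$ there is a nonzero $g_{\mathbf j}$ with $j_i\geq d-1$. In Lemma~\ref{lem:footprint}, an element of $\mathcal M$ involving all the variables therefore has all exponents less than $d$. There are $O(d^m)$ other elements. Hence, whenever $g_{\mathbf j}\neq0$,
\begin{equation}\label{eq:Zm}
|Z_\pi|\leq d^{m+1}-\prod_i(d-j_i)+O(d^m),
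\end{equation}
and the product is at least $(d-\max_ij_i)(d/2)^m$.

Suppose that $X$ contains at least $(2m+1)!!\,d^{m+1}$ planes and that $\eta/d$ is sufficiently small. By \eqref{eq:Zm}, for each monomial of $f$ and each matching, one pair carries all but $O(\eta)$ of the degree. Compare with a second matching not containing that pair: the two heavy pairs share a single variable, which carries all but $O(\eta)$ of the degree. So $f$ has the form \eqref{eq:near} with $1\leq k=O(\eta)$. The $P_i$ are nonzero because no vertex is a singular point.

Let $\{i,j\}$ be a pair of $\pi$. Lemma~\ref{lem:jordan}, applied to general lines in a plane of type $\pi$, shows that $P_i$ and $P_j$ are proportional on that plane. Suppose that $P_i/P_j$ is not $G_\pi$-invariant. As in \eqref{eq:minor}, the planes of type $\pi$ are then zeros of a nonzero multihomogeneous form of total degree $2k$. Cutting its zero set with $m$ general forms of multidegree $(d,\dots,d)$ in the ideal of the $g_{\mathbf j}$, we see that there are $O(kd^m)$ such planes. By \eqref{eq:Zm}, $X$ has at most
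\[
\big((2m+1)!!-1\big)d^{m+1}+O(d^m\eta)
\]
planes, a contradiction.

Put $F_i=x_i^{d-k}P_i$. We have shown that $F_i/F_j$ is invariant under every $G_\pi$ with $\{i,j\}\in\pi$. Since $m\geq2$, these groups generate the group of all diagonal matrices with equal entries at $i$ and $j$. So $F_i/F_j$ is a rational function of $x_i/x_j$. The identity $F_i/F_j=(F_i/F_l)(F_l/F_j)$, for a third index $l$, shows that its zeros and poles lie on $x_ix_j=0$. It also shows that the exponent $r$ in $F_i/F_j=c_{ij}(x_i/x_j)^r$ does not depend on $i,j$. We have $r\geq d-2k>0$. Thus $F_i=c_ix_i^rP$ for one polynomial $P$, which is constant because $f$ is irreducible. So $f$ is diagonal.

Finally, on a diagonal hypersurface of degree $d\geq2m+1$, Lemma~\ref{lem:jordan} with $k=0$ shows that no plane has a block of size one. All planes are then toric, and there are exactly $d^{m+1}$ of each type.
\end{proof}

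\section{Surfaces with many lines}\label{sec:examples}

The first example shows that Proposition~\ref{prop:nontoric} has the right order of magnitude, even for smooth surfaces.

\begin{example}\label{ex:sharp}
For $1\leq k\leq d$, put $A=x_0^d-x_1^d$ and $B=x_2^k-(x_0+x_3)^k$. The curve $A=B=0$ consists of $dk$ non-toric lines. They lie on the surface $cA+BG=0$, for every constant $c$ and every form $G$ of degree $d-k$.

At each point of the curve, the differentials of $A$ and $B$ are independent, or exactly one of them vanishes. That of $A$ vanishes at only finitely many of these points. With Bertini's theorem, this shows that the surface is smooth for general $(c,G)$. The discriminant has degree $4(d-1)^3$, so we can choose $c$ and the coefficients of $G$ to be integers between $0$ and $4d^3$. We obtain a smooth surface with at least $dk$ non-toric lines and $h(f)\leq k\log2+O(\log d)$.
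\end{example}

The second example shows that the ratios in Case 2 of Proposition~\ref{prop:diagonal} need not be monomials, and that surfaces with moduli come close to the Fermat surface.

\begin{example}
Let $d\geq5$ and $n=d-2$, and consider the surfaces
\[
(x_0^n+x_1^n)(x_0x_1+\beta x_2x_3)+(x_2^n+x_3^n)(\gamma x_0x_1+x_2x_3)=0 .
\]
The member with $\beta=\gamma=0$ is smooth, hence so is the general one. It contains four edges, and the $n^2$ lines given by $x_0^n+x_1^n=x_2^n+x_3^n=0$. The line $x_2=ax_0$, $x_3=bx_1$ lies on it if
\[
a^n=b^n=-\frac{1+\beta u}{\gamma+u},\qquad u=ab .
\]
For general $(\beta,\gamma)$, the equation $u^n(\gamma+u)^2=(1+\beta u)^2$ has $d$ distinct roots, and each gives $n$ such lines. By symmetry there are also $nd$ lines of type $03|12$. The general member thus contains at least
\[
4+n^2+2nd=3d^2-8d+8
\]
lines.

The derivatives of the equation with respect to $\beta$ and $\gamma$ have bidegrees $(d-2,2)$ and $(2,d-2)$ for the matching $01|23$. At $\beta=\gamma=0$ these do not occur among the forms $x_i\,\partial f/\partial x_j$. So the family has two moduli.

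The members in degrees $5$ and $10$ were partly known. For $d=5$ and $\beta=\gamma$ this is the pencil of Yu and Zhu \cite[Section 5]{YZ}, whose general member has $43$ lines. After rescaling the coordinates, their surface of degree $10$ with $356$ lines also belongs to the family. Like Schur's quartic, it shows that surfaces with small coefficients can have more than $3d^2$ lines when the degree is small.
\end{example}

\end{document}
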